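\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\def\slep{\tilde l}
\def\eg{\epsilon_\gamma}
\def\ew{\epsilon_W}
\def\seg{\slashed{\epsilon}_\gamma}
\def\sew{\slashed{\epsilon}_W}
\def\ve{\varepsilon}
\def\Tr{{\rm Tr}}

\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vspace{1in}
\begin{center}
{\Large\bf Resummed QCD Corrections to Lepton Number Violating Radiative $W$ Decay}
\end{center}

\begin{abstract}
R-parity violating couplings induce the decay $W\to\slep\gamma$, or $\slep\to W\gamma$ for a heavier slepton, through a top-bottom loop. This amplitude has been known only at lowest order, where the choice of QCD scales changes the rate by a factor of five. We show that it factorizes at first order in $m_b$, and we sum the leading and next-to-leading logarithms of $m_t/m_b$ to all orders in $\alpha_s$, keeping the full dependence on the $W$ and slepton masses. The $W$ branching fraction is largest for a light slepton, where it equals $(3.0\pm0.3)\times10^{-9}\,|\lambda'_{i33}(m_t)|^2$.
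\end{abstract}
\end{titlepage}

Supersymmetry and gauge invariance do not by themselves protect lepton number. If baryon parity is imposed on the supersymmetric Standard Model in place of R-parity, rapid proton decay is avoided while the superpotential may contain the term $\lambda'_{ijk}L^iQ^j\bar D^k$ \cite{review}. Superpartners can then be produced singly. For third generation quarks this term gives
\begin{equation}
{\cal L}=-\lambda'\,\slep_L\,\bar bP_Lt+h.c.,\qquad \lambda'\equiv\lambda'_{i33},\qquad P_{L,R}=\tfrac12(1\mp\gamma_5),
\label{lag}
\end{equation}
and closing the quark lines generates a $W\slep\gamma$ vertex.

Following Hewett's study of $Z\to\tilde\nu\gamma$ \cite{jlh}, Rizzo \cite{rizzo} computed this vertex at one loop. Writing $\lambda'=2e\sqrt F$, he found that the branching fraction for $W\to\slep\gamma$ is below about $10^{-8}F$. The same loop occurs in $H^\pm\to W^\pm\gamma$, where it has been evaluated many times \cite{hwg}. To our knowledge, all of these calculations are of zeroth order in $\alpha_s$. This is a serious limitation, because the amplitude behaves as $\lambda'm_bL/m_t^2$ with $L=\ln(m_t^2/m_b^2)\simeq7.4$. Each order in $\alpha_s$ brings another power of $L$, and both $\lambda'$ and $m_b$ change by a factor of 1.5 between the two scales.

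In this paper we sum all terms of order $\alpha_s^nL^{n+1}$ (LL) and $\alpha_s^nL^n$ (NLL). The result is the factorization formula (\ref{fact}), with ingredients given in Eqs.~(\ref{cLR}), (\ref{h}) and (\ref{sol}). It holds for any slepton mass below, and not close to, the top threshold. Since LEP \cite{lep} leaves little room for sleptons lighter than the $W$, we treat the crossed decay as well.

Our tools come from other processes. The photon distribution amplitude was developed in Ref.~\cite{pda} and was recently applied to the nonperturbative part of $H\to Z\gamma$ \cite{kmv}. Its evolution equation for a massive quark is taken from the work of Liu, Mecaj, Neubert and Wang on $H\to\gamma\gamma$ \cite{lmnw}, whose factorization formula is the closest precedent for ours. One-loop hard kernels for heavy-light currents also occur in sum rules for $B\to\gamma\ell\nu$ \cite{lcsr}; we derive the one we need in a compact form. What is new here is the factorization of the full ${\cal O}(m_b)$ vertex and its NLL resummation.

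As in Ref.~\cite{rizzo} we consider the quark loop generated by Eq.~(\ref{lag}), at lowest order in the electroweak couplings and with $V_{tb}=1$. Squarks and gluinos are taken to be heavy, so the $\overline{\rm MS}$ coupling $\lambda'(\mu)$ runs like $m_b(\mu)$. Let $k$ and $q$ be the $W$ and photon momenta. Gauge invariance allows two form factors, one for each photon helicity:
\begin{equation}
{\cal A}=\frac{N_c\lambda'ge}{16\sqrt2\,\pi^2}\,(F_LT_L+F_RT_R),\qquad
T_{L,R}=\Tr[P_{L,R}\,\slashed k\sew\seg\slashed q].
\end{equation}
Here $T_L+T_R=4[(k\cdot q)(\eg\cdot\ew)-(k\cdot\eg)(q\cdot\ew)]$. The polarization sums give $\sum|T_{L,R}|^2=16(k\cdot q)^2$ with no interference, so for $N_c=3$
\begin{equation}
\Gamma(W\to\slep\gamma)=\frac{3\alpha g^2|\lambda'|^2M_W^3}{512\pi^4}
\Big(1-\frac{m_{\slep}^2}{M_W^2}\Big)^3\big(|F_L|^2+|F_R|^2\big).
\label{width}
\end{equation}
For $\slep\to W\gamma$ one interchanges the two masses in the prefactor and multiplies by 3. Graphs with sneutrino tadpoles, or with mixing between the slepton and the $W$ or its Goldstone boson, contribute only to the coefficient of $\eg\cdot\ew$. Gauge invariance fixes that coefficient. To all orders in QCD we may therefore read off $F_{L,R}$ from the other tensor structures in the correlator of $\bar bP_Lt$ and $\bar t\gamma^\nu P_Lb$.

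We first need the one-loop result. Emission from the $b$ and $t$ lines gives, respectively, the numerators
\[
m_b\Tr[P_L(\slashed\ell+\slashed k)\sew(2\ell\cdot\eg+\seg\slashed q)],\qquad
m_b\Tr[P_L\{(\slashed\ell-\slashed q)\seg\slashed\ell+m_t^2\seg\}\sew].
\]
Write $\bar u=1-u$, and similarly for other variables. Assign Feynman parameters $uw$ and $\bar uw$ to the radiating quark and $\bar w$ to the other. After the shifts $\ell\to\ell\mp(\bar wk+uwq)$, and up to multiples of $\eg\cdot\ew$, the traces become $wT_L-uw\bar w(T_L+T_R)$ and $\bar wT_L-uw\bar w(T_L+T_R)$. Hence
\begin{align}
F_L-F_R&=m_b\int_0^1du\,dw\;w\Big[\frac{Q_bw}{\Delta_b}+\frac{Q_t\bar w}{\Delta_t}\Big],\nonumber\\
F_R&=-m_b\int_0^1du\,dw\;uw^2\bar w\Big[\frac{Q_b}{\Delta_b}+\frac{Q_t}{\Delta_t}\Big],
\label{one}
\end{align}
where $\Delta_b=wm_b^2+\bar w(1-w\rho)m_t^2$, $\Delta_t=\bar wm_b^2+w(1-\bar w\rho)m_t^2$ and
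\[
\rho=\bar u\rho_W+u\rho_l,\qquad\rho_W=M_W^2/m_t^2,\qquad\rho_l=m_{\slep}^2/m_t^2 .
\]
For equal quark masses and charges, $F_L\pm F_R$ reduce to the familiar scalar and pseudoscalar Higgs triangles.

Everything below is expressed through the functions
\begin{equation}
j_n(r)=\int_0^1\frac{w^n\,dw}{1-wr},\quad
\Lambda(r)=\ln\frac{\mu^2}{m_t^2(1-r)},\quad
G(r)=\frac{\Lambda(r)+1+j_1(r)}{1-r}.
\end{equation}
As $m_b\to0$ only the first $Q_b$ integral in Eq.~(\ref{one}) is singular, at $w=1$. We subtract the singularity with
\begin{equation}
\int_0^1\frac{dw}{\bar w}\Big[\frac{w^2}{1-wr}-\frac1{1-r}\Big]=-\frac{1+j_1(r)}{1-r}.
\label{sub}
\end{equation}
Up to corrections of relative order $m_b^2/m_t^2$, the result is
\begin{equation}
\boxed{\;
\begin{aligned}
F_L&=\frac{Q_b}{m_t^2}\Big[\int_0^1du\,H(u,\mu)\,\Phi(u,\mu)+m_b(\mu)\,c_L(\mu)\Big],\\
F_R&=\frac{Q_b}{m_t^2}\,m_b(\mu)\,c_R(\mu),
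\end{aligned}\;}
\label{fact}
\end{equation}
where at this order $H=1/(1-\rho)$, $\Phi=m_b\ln(\mu^2/m_b^2)$ and
\begin{align}
c_R&=-\int_0^1du\,u\Big[j_2(\rho)+\frac{Q_t}{Q_b}\big(j_1(\rho)-j_2(\rho)\big)\Big],\nonumber\\
c_L&=c_R+\int_0^1du\Big[\frac{Q_t}{Q_b}\,j_1(\rho)-G(\rho)\Big].
\label{cLR}
\end{align}
The logarithm multiplies $T_L$ alone, so it enters the parity-even and parity-odd form factors with equal strength. It is absent from the parity-even form factor as printed in Ref.~\cite{rizzo}, and we use Eq.~(\ref{one}) instead.

We now show that Eq.~(\ref{fact}) holds to all orders in $\alpha_s$, with $H$ and $c_{L,R}$ independent of $m_b$. The large mass expansion \cite{smirnov} writes the correlator as a series of local, gauge invariant operators of the five-flavor theory. Count each explicit factor of $m_b$ as part of the operator. Phase rotations of $t_R$ show that the coefficients depend on $m_t$ only through $m_t^2$. Phase rotations of $b_R$ show that each operator contains either $m_b$ or a bilinear $\bar b_R\cdots b_L$.

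If the photon comes from a covariant derivative acting on the $W$ or slepton field, we need the vacuum value of the remaining operator. The leading one is $m_b$ itself, and the next are of order $m_b^3$. Otherwise we need a one-photon matrix element. For an operator of dimension $D$ whose indices supply $N$ powers of $q$, it scales as $\eg q^Nm_b^{D-N-1}$, since $q^2=0$. The twist $D-N$ is at least the number of quark fields, field strengths and factors of $m_b$. Its smallest allowed value is therefore 2. This is attained only by $m_b$ times the photon field strength or its dual, by the operators $\bar b_R\sigma_{+\perp}D_+^nb_L$, and by their total derivatives. The gluonic analogue of the first is not a color singlet. All other operators are suppressed by at least $m_b^2/m_t^2$.

The terms with an explicit $m_b$ define $c_{L,R}$. The matrix elements of the bilinears are the moments of the twist-two photon distribution amplitude. They amount to replacing a $b$ of momentum $\bar uq$ and a $\bar b$ of momentum $uq$ by $\seg\slashed q\,\Phi(u,\mu)$. This projector is annihilated by $\slashed q$ from either side, so the only trace that survives is $T_L$. This establishes Eq.~(\ref{fact}). Every cut in $M_W^2$ or $m_{\slep}^2$ crosses a top line, so $H$ is regular on $0\le u\le1$ for $\rho_{W,l}<1$. The endpoint divergences which complicate $H\to\gamma\gamma$ \cite{lmnw} do not arise.

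The one-loop matrix element of the bilinear has numerator $m_b\Tr[\sigma_{+\perp}\seg\slashed q]$ and, for every $u$, denominator $(\ell^2-m_b^2)^2$. In $d=4-2\ve$ dimensions it gives $m_b\Gamma(\ve)(\mu^2/m_b^2)^\ve$. The split made in Eq.~(\ref{fact}) is thus the $\overline{\rm MS}$ one, and it fixes the normalization of $\Phi$.

For $\mu\sim m_t$ all large logarithms are in $\Phi$, which is of order $m_bL\sim m_b/\alpha_s$. NLL accuracy therefore requires Eq.~(\ref{cLR}), the ${\cal O}(\alpha_s)$ term in $H$, and the two-loop evolution of $\Phi$. We write $x=\alpha_s(\mu)/4\pi$ and $a=C_Fx$ with $C_F=4/3$.

We obtain $H$ from the amplitude for $W\to\slep\,b\bar b$ with massless collinear $b$ quarks, in Feynman gauge. The top momentum is $P=k-uq$, with $P^2=\rho m_t^2$. As only one structure occurs, we may take $q\cdot\ew=0$. There is then a single transverse Dirac matrix and no evanescent operator. Corrections to the external legs are scaleless.

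The box graph is ultraviolet finite and contains $\gamma^\alpha\seg\slashed q\gamma_\alpha=-2\ve\,\seg\slashed q$. Its only singularity is a single collinear pole, in the term where both $b$ propagators supply the shifted loop momentum. That term contains the same contraction a second time, so the box vanishes as $\ve\to0$.

Label the two vertex corrections by $i=l,W$, with external $b$ momenta $p_l=\bar uq$ and $p_W=-uq$. Put Feynman parameters $\bar w$ on the top line and $wv$ on the $b$ line, and define
\[
r_i=\bar v\rho+v\rho_i,\qquad \ell_b=(1-wv)p_i-\bar wP,\qquad\ell_t=wP-wvp_i .
\]
The last two vectors are the quark momenta at zero shifted loop momentum. They obey $4\ell_b\cdot\ell_t=m_t^2[2w\bar v(\rho-\rho_i)-4w\bar wr_i]$. At the slepton vertex the numerator reduces to $4\ell_b\cdot\ell_t+2\bar wm_t\slashed P$, and the second term picks out the mass in the adjacent top propagator. At the $W$ vertex it reduces to $\sew(4\ell_b\cdot\ell_t-2\slashed\ell_t\slashed\ell_b)$, and $\slashed\ell_t\slashed\ell_b=-w\bar wr_Wm_t^2$ on the external spinor. Relative to the tree graph, with the usual $\overline{\rm MS}$ factor understood,
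\begin{equation}
\delta_i=a\int_0^1dv\,dw\,w\Big(\frac{\mu^2}{m_t^2\Delta}\Big)^{\ve}
\Big[b_i\Gamma(\ve)-\Gamma(1+\ve)\frac{N_i}{\Delta}\Big],\qquad\Delta=\bar w(1-wr_i),
\end{equation}
where
\begin{align*}
b_l&=d^2/2,&N_l&=2w\bar v(\rho-\rho_l)-4w\bar wr_l+2\bar w,\\
b_W&=(d-2)^2/2,&N_W&=2w\bar v(\rho-\rho_W)-2w\bar wr_W .
\end{align*}
The ${\cal O}(\ve)$ parts of $N_i$ carry a factor $\bar w$ and do not contribute. The $w$ integrals follow from Eq.~(\ref{sub}), from $2\int_0^1dw\,w\ln(1-wr)=\ln(1-r)+rj_2$, and from $rj_2=j_1-\frac12$:
\begin{align}
\frac{\delta_l}{a}&=\frac4\ve+\int_0^1dv\Big[4\Lambda+2-2j_1+2\bar v(\rho-\rho_l)\Big(G+\frac1{\ve(1-r)}\Big)\Big]_{r=r_l},\nonumber\\
\frac{\delta_W}{a}&=\frac1\ve+\int_0^1dv\Big[\Lambda-1+j_1+2\bar v(\rho-\rho_W)\Big(G+\frac1{\ve(1-r)}\Big)\Big]_{r=r_W}.
\end{align}

The top self energy is $-\Sigma_1\slashed P+\Sigma_2m_t$, with
\[
\{\Sigma_1,\Sigma_2\}=a\Gamma(\ve)\int_0^1dw\,\{(d-2)w,\;d\}\Big(\frac{\mu^2}{m_t^2\bar w(1-w\rho)}\Big)^\ve .
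\]
Taking $m_t$ to be the pole mass, the relative change in the $\slashed P$ part of the propagator is
\begin{align}
\delta_t&=-\Sigma_1-2\,\frac{(\Sigma_2-\Sigma_1)(\rho)-(\Sigma_2-\Sigma_1)(1)}{1-\rho}\nonumber\\
&=a\Big[-\frac1\ve-\Lambda-1-j_1+6j_0\Big]_{r=\rho}.
\end{align}

The counterterm for $\lambda'$ adds $-3a/\ve$. The pole that remains in the amplitude is $(a/\ve)K[1/(1-\rho)]$, where
\begin{equation}
(Kf)(u)=f(u)+2\int_0^1dv\,\frac{\bar v}{v}\,\big[2f(u)-f(\bar vu)-f(\bar vu+v)\big].
\label{K}
\end{equation}
This is the one-loop evolution kernel of the bilinear \cite{erbl,lmnw}, so the pole is absorbed into $\Phi$, as factorization demands. We are left with $H=(1+ah)/(1-\rho)$, where
\begin{align}
h={}&6j_0(\rho)-j_1(\rho)-\Lambda(\rho)+\int_0^1dv\Big[4\Lambda(r_l)-2j_1(r_l)+\Lambda(r_W)+j_1(r_W)\nonumber\\
&\qquad+2\bar v(\rho-\rho_l)G(r_l)+2\bar v(\rho-\rho_W)G(r_W)\Big].
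\label{h}
\end{align}

Next we evolve $\Phi$. It is symmetric under $u\leftrightarrow\bar u$ by charge conjugation, so only the even Gegenbauer moments $\phi_n=\int_0^1du\,C_n^{3/2}(2u-1)\Phi(u)$ occur:
\begin{equation}
\Phi(u)=\sum_{n\ {\rm even}}\frac{4(2n+3)}{(n+1)(n+2)}\,u\bar u\,C_n^{3/2}(2u-1)\,\phi_n .
\end{equation}
The bilinear mixes with $m_b$ times the photon field strength, so the evolution is inhomogeneous. With $\phi=(\phi_0,\phi_2,\ldots)$ and ${\bf1}=(1,1,\ldots)$, the result of Ref.~\cite{lmnw} reads, in our normalization,
\begin{equation}
\frac{d\phi}{d\ln\mu^2}=-(\gamma^{(0)}x+\gamma^{(1)}x^2)\,\phi+m_b(\mu)\,({\bf1}+a\kappa).
\label{rge}
\end{equation}
The $\kappa_n$ are the Gegenbauer moments of
\[
\kappa(u)=\ln^2u+\ln^2\bar u-4\ln u\ln\bar u+11-\tfrac23\pi^2 ,
\]
and in particular $\kappa_0=7$. The homogeneous part is that of a transversely polarized vector meson. The matrix $\gamma^{(0)}$ is diagonal, with entries $C_F(4\sum_{j=1}^{n+1}1/j-3)$. The matrix $\gamma^{(1)}$ is lower triangular and known in full \cite{nlo}; for five flavors $\gamma^{(1)}_{00}=826/27$ \cite{bg}. We also need
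\[
\frac{dx}{d\ln\mu^2}=-\frac{23}3x^2-\frac{116}3x^3,\qquad
\frac{d\ln m_b}{d\ln\mu^2}=-4x-\frac{506}9x^2 .
\]

Insert $\phi=m_b(\mu)(R/x+R')$ in Eq.~(\ref{rge}). The terms of order $x^0$ and $x^1$ give
\begin{equation}
R=\big(\gamma^{(0)}+\tfrac{11}3\big)^{-1}{\bf1},\qquad
R'=\big(\gamma^{(0)}-4\big)^{-1}\Big[C_F\kappa-\big(\gamma^{(1)}-\tfrac{158}9\big)R\Big].
\end{equation}
Both inverses exist, because the eigenvalue 4 belongs to $n=1$, which is absent. The remainder in Eq.~(\ref{rge}) is ${\cal O}(m_bx^2)$ and integrates to terms beyond NLL. At $\mu=\bar m_b\equiv m_b(\bar m_b)$ the one-loop $\Phi$ vanishes, and its ${\cal O}(m_bx)$ correction is also beyond NLL. Therefore
\begin{equation}
\boxed{\;\phi(\mu)=m_b(\mu)\Big(\frac Rx+R'\Big)-U(\mu,\bar m_b)\,\bar m_b\Big(\frac R{x_b}+R'\Big),\;}
\label{sol}
\end{equation}
where $x_b=x(\bar m_b)$ and $U$ is the standard next-to-leading order evolution matrix of the homogeneous equation. The lowest moment evolves by itself. With $R_0=1/5$ and $R'_0=-227/90$,
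\begin{align}
\phi_0(\mu)={}&m_b(\mu)\Big(\frac1{5x}-\frac{227}{90}\Big)\nonumber\\
&-\bar m_b\Big(\frac1{5x_b}-\frac{227}{90}\Big)\Big(\frac x{x_b}\Big)^{4/23}\Big[1+\frac{14822}{4761}(x-x_b)\Big].
\label{phi0}
\end{align}
This completes the NLL amplitude. The first omitted terms are of order $\alpha_s^nL^{n-1}$, beginning with the non-logarithmic part of the two-loop graphs.

Three limits can be compared with independent calculations. First, let $m_t\to0$ and $Q_t=Q_b$, and replace $M_W$ and $m_{\slep}$ by $M_Z$ and $M_H$. Then $F_L+F_R$ describes the nonsinglet $b$ loop in $H\to Z\gamma$. The adjoint of Eq.~(\ref{K}) sends a flat distribution to $-3-2\ln u\bar u$. With $L$ now standing for $\ln(\mu^2/m_b^2)$, the leading logarithms are thus $\Phi=m_b(\mu)L[1+aL(3+\ln u\bar u)+\ldots]$. Passing to the on-shell mass and Yukawa coupling adds $-6aL$ inside the bracket. For $z=M_Z^2/M_H^2$, the average of $\ln u\bar u$ with weight $1/(u+\bar uz)$ is $[2{\rm Li}_2(1-z)+\frac12\ln^2z]/\ln z$. The one-loop amplitude is therefore multiplied by
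\begin{equation}
1-\frac{C_F\alpha_s}{\pi}L\Big[\frac34-\frac18\ln z+\frac12\ln(1-z)+\frac{{\rm Li}_2(z)-\pi^2/6}{2\ln z}\Big].
\end{equation}
This is the small-mass limit of the full two-loop amplitude of Gehrmann, Guns and Kara \cite{gkk}, their Eq.~(3.24). They noted that a running Yukawa coupling sums the $z$-independent term. Equation~(\ref{sol}) sums the rest as well.

Second, for $m_t=M_W=0$, Eq.~(\ref{h}) becomes $h=-3+(\ln^2u-2\Lambda_0\ln u)/\bar u$ with $\Lambda_0=\ln[\mu^2/(-m_{\slep}^2-i0)]$. Adding to $(1+ah)/u$ its image under $u\leftrightarrow\bar u$ gives $[1+a(\ln^2u+\ln^2\bar u-2\Lambda_0\ln u\bar u-3)]/u\bar u$. This is the known kernel for Higgs decay to a vector meson and a photon \cite{hvg}.

Third, take $\rho\to1$, $\mu=m_t$ and $\rho_i=1-y$ in both vertex corrections. The finite part of $\delta_l-\delta_W$ is then $a[6+3y\ln y/(1-y)]$. This is the known difference between the scalar and vector heavy-to-light matching coefficients \cite{scet}, and it tests the terms that depend on the top mass.

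As numerical input we use $m_t=172.5$ GeV, $\bar m_b=4.18$ GeV, $M_W=80.4$ GeV, $\Gamma_W=2.085$ GeV, $g=0.653$, and $\alpha^{-1}=137.0$ for the real photon. We take $\alpha_s(\bar m_b)=0.224$ and $\alpha_s(m_t)=0.1078$, which correspond to $\alpha_s(M_Z)=0.118$. At $\mu=m_t$ this gives $a=0.01144$, $m_b=2.73$ GeV and $\phi_0=25.7$ GeV. The higher moments hardly matter. The LL ratio $\phi_2/\phi_0=0.83$ changes the convolution by less than $0.2\%$ for the masses considered, so we use this value and drop $n\ge4$. Define
\begin{equation}
f\equiv m_t^2F_L/Q_b=\phi_0\,\bar H\,(1+a\bar h)+m_b\,c_L .
\end{equation}
Here $\bar H$ is the average of $1/(1-\rho)$ with weight $\Phi$, and $\bar h$ is the average of $h$ with weight $\Phi/(1-\rho)$. The integrals are easily done as power series, which begin
\[
h=5+7\rho+\tfrac16\rho_l-\tfrac56\rho_W+\ldots,\qquad
G+2j_1=\tfrac52+\tfrac72\rho+\tfrac{49}{12}\rho^2+\ldots
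\]
The results are shown in Table~1. Because $Q_t=-2Q_b$, the coefficient $c_R$ in Eq.~(\ref{cLR}) vanishes for $\rho\to0$. It stays below 0.02 in magnitude throughout the table, so the photon is almost completely circularly polarized.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$m_{\slep}$ (GeV)&$\bar H$&$\bar h$&$-c_L$&$f$ (GeV)&$10^9B/|\lambda'(m_t)|^2$\\
\hline
0&1.127&5.7&2.96&22.7&3.0\\
40&1.160&5.9&3.08&23.4&1.4\\
60&1.205&6.1&3.25&24.2&0.30\\
80.4&1.278&6.6&3.53&25.6&0\\
100&1.385&7.2&3.95&27.7&--\\
\hline
\end{tabular}
\caption{The NLL form factor and the branching fraction $B$ for $W\to\slep\gamma$. The last row gives $\Gamma(\slep\to W\gamma)=2.4\times10^{-9}\,|\lambda'(m_t)|^2$ GeV.}
\end{table}

To see what has been gained, hold $\lambda'(m_t)$ fixed and take $m_{\slep}=0$. At one loop $f$ is 17 GeV if one uses $m_b(m_t)$, and 25 GeV if one uses $m_b=5$ GeV. The latter effectively becomes 38 GeV if the coupling is also evaluated at the low scale. These choices span a factor of five in the rate. At NLL, varying $\mu$ from $m_t/2$ to $2m_t$ moves $f\lambda'(\mu)/\lambda'(m_t)$ only from 21.9 to 23.7 GeV. We accordingly estimate the effect of higher orders on the rate to be 10\%. The slow growth of $f$ with $m_{\slep}$ is outweighed by phase space, so the largest branching fraction is
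\begin{equation}
B_{\max}=(3.0\pm0.3)\times10^{-9}\,|\lambda'(m_t)|^2\simeq1.2\times10^{-9}\,F,
\end{equation}
with $F$ normalized to $\alpha^{-1}=127.9$ as in Ref.~\cite{rizzo}. The decrease from the earlier ceiling of $10^{-8}F$ is mostly due to the measured top mass. The role of the resummation is to fix the normalization.

Equation~(\ref{fact}) also shows that lighter quarks are less suppressed than their masses suggest, by the mechanism found for $H\to Z\gamma$ in Ref.~\cite{kmv}. This application needs the customary further assumption that the expansion can be continued to timelike momenta far above threshold. For $\lambda'_{i11}$ the source term in Eq.~(\ref{rge}) is negligible, but the initial value is not. It is $|\phi_0|=(4\pi^2/N_c)|\chi\langle\bar dd\rangle|$, where $\chi$ is the magnetic susceptibility of the condensate and $|\chi\langle\bar dd\rangle|\simeq45$ MeV at 2 GeV \cite{lat}. Evolution to $\mu=M_W$ gives $|\phi_0|\simeq0.5$ GeV. For $m_{\slep}\simeq M_W$ one then has $|F_L|\simeq|Q_d\phi_0|/M_W^2$, about a tenth of the top-bottom value even for $m_d=0$.

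In summary, the quark-loop $W\slep\gamma$ vertex is now known at NLL accuracy, as is the part of the $H^\pm W^\mp\gamma$ vertex induced by the $\bar b_Rt_L$ coupling. The large logarithms do not enhance the rate, and the decay $W\to\slep\gamma$ remains too rare to be a useful probe of R-parity violation.

\end{document}
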